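\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Cp}{C_p}
\newcommand{\cp}{\operatorname{cap}_p}
\newcommand{\Np}{N^{1,p}}
\newcommand{\Nploc}{N^{1,p}_{\rm loc}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\setm}{\setminus}
\newcommand{\bdy}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{A short proof of existence and almost uniqueness\\
for $p$-harmonic Green functions in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
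\maketitle

\noindent{\small
{\bf Abstract}.
Bj\"orn, Bj\"orn and Lehrb\"ack proved that a bounded domain in a complete
metric space, with a doubling measure and a $p$-Poincar\'e inequality, carries a
$p$-harmonic Green function exactly when its complement has positive capacity.
They also proved that every singular function is a multiple of a Green function,
and that Green functions with a common pole are comparable.
We give a short proof of their theorem. It rests on an energy identity for
truncations and a Harnack estimate around the pole, both of which apply equally to
singular functions and to the capacitary potentials approximating them.
Perron solutions, boundary regularity and removability theorems are not used, and
one construction covers poles of zero and of positive capacity.}

\medskip
\noindent{\small\emph{Key words and phrases}:
Green function, metric space, $p$-harmonic function, singular function,
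truncation, variational capacity, weak Harnack inequality.}

\medskip
\noindent{\small Mathematics Subject Classification (2020):
Primary: 31C45; Secondary: 30L99, 31E05, 35J08, 35J92.}

\section{Introduction}

In a bounded Euclidean domain $\Om$, the $p$-harmonic Green function with pole
$x_0\in\Om$ is the solution of
\begin{equation}\label{eq-pde}
 -\operatorname{div}(|\nabla u|^{p-2}\nabla u)=\delta_{x_0}
\end{equation}
that vanishes on $\bdy\Om$ in the Sobolev sense. Testing \eqref{eq-pde} with
$\min\{u,b\}$, where $0<b<u(x_0)$, shows that this truncation has $p$-energy
exactly $b$. The latter statement makes sense in a metric measure space $X$, where
$p$-harmonic functions are defined by minimizing energy, and the proof in this note
is built around it.

We use the following two definitions from Bj\"orn--Bj\"orn--Lehrb\"ack~\cite{BBL}.
In both, $\Om\subset X$ is a bounded domain and $x_0\in\Om$.
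The notation is explained in Section~\ref{sect-prel}.

\begin{deff}\label{def-sing}
Let $u\colon\Om\to(0,\infty]$, and extend it by zero to $X$. We call $u$ a
\emph{singular function} in $\Om$ with singularity at $x_0$ if
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(S1)] $u$ is superharmonic in $\Om$;
\item[(S2)] $u$ is $p$-harmonic in $\Om\setm\{x_0\}$;
\item[(S3)] $u(x_0)=\sup_\Om u$;
\item[(S4)] $\inf_\Om u=0$;
\item[(S5)] $u\in\Nploc(X\setm\{x_0\})$.
\end{itemize}
\end{deff}

\begin{deff}\label{def-Green}
A singular function $u$ is called a \emph{Green function} if
\[
 \cp(\{u\ge b\},\Om)=b^{1-p}\quad\text{for all } 0<b<u(x_0).
\]
\end{deff}

Singular solutions were studied by Serrin~\cite{Ser} and
Kichenassamy--V\'eron~\cite{KV} in $\R^n$, by
Heinonen--Kilpel\"ainen--Martio~\cite{HKM} in weighted $\R^n$, and by
Holopainen~\cite{Ho} on manifolds. Holopainen--Shanmugalingam~\cite{HoSh}
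introduced them on metric spaces, under an additional connectivity assumption.
Our aim is to reprove the following result, which is Theorem~1.3 in~\cite{BBL}.

\medskip
\emph{In the two theorems below, $1<p<\infty$, the space $X$ is complete, and its
measure $\mu$ is doubling and supports a $p$-Poincar\'e inequality with dilation
constant $\la$. All singular and Green functions are taken in the bounded domain
$\Om$, with singularity at $x_0$. The constant $A\ge1$ depends only on $p$ and on
the doubling and Poincar\'e constants.}

\begin{thm}\label{thm-main}
\mbox{}
\begin{itemize}\setlength{\itemsep}{0pt}
\item[\rm(a)] The existence of a Green function, the existence of a singular
function, and the condition $\Cp(X\setm\Om)>0$ are equivalent.
The last condition always holds when $X$ is unbounded.
\item[\rm(b)] For each singular function $u$ there is exactly one $\alpha>0$ for
which $\alpha u$ is a Green function.
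\item[\rm(c)] Any two Green functions $u$ and $v$ satisfy
$A^{-2}v\le u\le A^2v$ in $\Om$. If $\Cp(\{x_0\})>0$, then $u=v$, and this function
is $\cp(\{x_0\},\Om)^{1/(1-p)}$ times the capacitary potential for $(\{x_0\},\Om)$.
\end{itemize}
\end{thm}

Comparability cannot be improved to equality in general, as shown by
Bj\"orn--Bj\"orn--Eriksson-Bique--Zhou~\cite{BBEZ}. For cases in which uniqueness
does hold, see that paper and Bonk--Capogna--Zhou~\cite{BCZ}.
Along the way we also recover the pointwise estimate \cite[Theorem~1.5]{BBL}.

\begin{thm}\label{thm-est}
Let $u$ be a Green function, and set $B_r=B(x_0,r)$ and
$\ga(r)=\cp(B_r,\Om)^{1/(1-p)}$. If $B_{50\la r}\subset\Om$, then
$\ga(r)/A\le u\le A\ga(r)$ on $\bdy B_r$.
\end{thm}

The proof of Theorem~\ref{thm-main} in~\cite{BBL} develops the cases
$\Cp(\{x_0\})=0$ and $\Cp(\{x_0\})>0$ separately. It uses resolutivity and
uniqueness theorems for Perron solutions, the Kellogg property, removability
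theorems, and the fact that polar sets have zero capacity. (It also yields many
characterizations of singular functions, which we do not pursue.) The extension to
unbounded domains by Bj\"orn--Bj\"orn~\cite{BBglobal} uses Perron solutions and,
in addition, fine potential theory. We know of no other proof in this generality.

None of those tools is needed here. Beyond the calculus of upper gradients, we use
only the four textbook facts in Theorem~\ref{thm-tools}. The savings come from
three points.
\begin{itemize}\setlength{\itemsep}{0pt}
\item By (S3) and lower semicontinuity, the truncations of a singular function
are constant near $x_0$. One can therefore vary them directly, and no theory of
superharmonic functions is required.
\item The same argument applies to the approximating potentials. The resulting
energy bound passes to the limit and gives (S5), so pointwise boundary values
never appear.
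\item If a lower order term is kept in the Harnack estimate for these potentials,
then their limit is seen to be continuous and maximal at $x_0$, whatever the
capacity of $\{x_0\}$. This replaces both removability and the division into cases.
\end{itemize}

Several ideas are borrowed. Taking limits of normalized capacitary potentials is
the classical construction, see \cite{HKM}, \cite{Ho} and~\cite{HoSh}. The
one-parameter variation in Lemma~\ref{lem-energy} is a form of the one in
\cite[Lemma~3.4]{BBL}, see also
Aikawa--Bj\"orn--Bj\"orn--Shanmugalingam~\cite{ABBS}, and for Green functions the
energy identity itself is stated in \cite[Theorem~1.2]{BBglobal}.
Chaining the two weak Harnack inequalities, and applying them after subtracting an
infimum, comes from \cite[Proposition~4.4]{BBL}. The comparison with $\ga(r)$ and
the deduction of comparability from it follow \cite[Section~9]{BBL}. Energy bounds
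for truncations are a familiar source of compactness for equations with measure
data, see Boccardo--Gallou\"et~\cite{BG}.

Section~\ref{sect-prel} fixes the notation and lists the results that we quote.
The two main lemmas are proved in Sections~\ref{sect-level}
and~\ref{sect-Harnack}, and the theorems are deduced in Section~\ref{sect-Green}.

\section{Preliminaries}\label{sect-prel}

\emph{From here on, $1<p<\infty$ and $X=(X,d,\mu)$ is a complete metric space with
at least two points. The complete Borel measure $\mu$ is positive and finite on
balls, is doubling, and supports a $p$-Poincar\'e inequality. We fix a bounded
domain $\Om$ and $x_0\in\Om$, and put $B_r=B(x_0,r)$.}

\medskip

Our reference for this section is Bj\"orn--Bj\"orn~\cite{BBbook}.
The assumptions on $\mu$ mean that $\mu(2B)\le C_\mu\mu(B)$ and
\[
 \fint_B|f-f_B|\,d\mu\le C_{\rm PI}\,r\biggl(\fint_{\la B}g^p\,d\mu\biggr)^{1/p}
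\]
for every ball $B$ of radius $r$, every integrable $f$ with mean $f_B$ over $B$,
and every $p$-weak upper gradient $g$ of $f$. They imply that $X$ is connected and
that closed bounded sets are compact. Constants implicit in $\lesssim$ depend only
on $p$, $C_\mu$, $C_{\rm PI}$ and $\la\ge1$.

We write $g_f$ for the minimal $p$-weak upper gradient of $f$, and
\[
 \En(f)=\int_X g_f^p\,d\mu
\]
for its energy. The Newtonian space $\Np(X)$ consists of the everywhere defined
functions with $\|f\|^p:=\int_X|f|^p\,d\mu+\En(f)<\infty$. For open $G$, the
subspace of functions vanishing outside $G$ is $\Np_0(G)$. The \emph{Sobolev
capacity} $\Cp(F)$ is the infimum of $\|f\|^p$ over all $f$ with $f\ge1$ on $F$,
and ``q.e.'' means outside a set of zero Sobolev capacity. Sets of positive measure
have positive capacity.

Newtonian spaces are vector lattices, truncation does not increase $g_f$, and
$g_{\alpha f+\beta}=|\alpha|g_f$. Moreover, $g_f=g_h$ a.e.\ on $\{f=h\}$, which we
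refer to as \emph{locality}. Changing $f$ on a set of zero capacity does not affect
$g_f$, and Newtonian functions that agree a.e.\ agree q.e. Hence the Poincar\'e
inequality gives
\begin{equation}\label{eq-const}
 f\in\Np(X)\text{ and }\En(f)=0\quad\Longrightarrow\quad f\text{ is constant q.e.}
\end{equation}

\begin{deff}
For $F\subset\Om$, a function $f\in\Np_0(\Om)$ is \emph{admissible} if $f\ge1$
on $F$. The \emph{variational capacity} $\cp(F,\Om)$ is the infimum of $\En(f)$
over admissible $f$. An admissible function attaining it is a
\emph{capacitary potential} for $(F,\Om)$.
\end{deff}

\begin{deff}
Let $G$ be open. We call $u\in\Nploc(G)$ a \emph{minimizer} in $G$ if
\begin{equation}\label{eq-min}
 \int_{\{\phi\ne0\}}g_u^p\,d\mu\le\int_{\{\phi\ne0\}}g_{u+\phi}^p\,d\mu
\end{equation}
for all $\phi\in\Np_0(G)$, and a \emph{superminimizer} if this holds for all
nonnegative such $\phi$. Real-valued continuous minimizers are \emph{$p$-harmonic}.
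\end{deff}

\begin{thm}\label{thm-tools}
\mbox{}
\begin{itemize}
\item[\rm(T1)] If $f_j$ is a bounded sequence in $\Np(X)$ and $f_j\to f$ pointwise,
then $f\in\Np(X)$ and $\En(f)\le\liminf_{j\to\infty}\En(f_j)$.

\item[\rm(T2)] Let $G$ be bounded and open, with $\Cp(X\setm G)>0$. For
$f\in\Np(\overline G)$ there is a unique $p$-harmonic function $H_Gf$ in $G$ such
that $H_Gf-f\in\Np_0(G)$, where we set $H_Gf=f$ outside $G$. If
$f_1,f_2\in\Np(\overline G)$ are $p$-harmonic in $G$ and $f_1\le f_2$ on $\bdy G$,
then $f_1\le f_2$ in $G$.

\item[\rm(T3)] There is $q>0$, depending only on $p$, $C_\mu$, $C_{\rm PI}$ and
$\la$, such that for every ball $B$ and every superminimizer $w\ge0$ in $50\la B$,
\[
 \biggl(\fint_{2B}w^q\,d\mu\biggr)^{1/q}\lesssim\essinf_B w.
\]
If $w$ is $p$-harmonic in $50\la B$, then also
$\sup_Bw\lesssim\bigl(\fint_{2B}w^q\,d\mu\bigr)^{1/q}$.

\item[\rm(T4)] Let the open sets $G_j$ increase to $G$, and let $v_j\ge0$ be
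$p$-harmonic in $G_j$. If $\limsup_{j\to\infty}\sup_Fv_j<\infty$ for each compact
$F\subset G$, then a subsequence converges locally uniformly to a $p$-harmonic
function in $G$.
\end{itemize}
\end{thm}

Here (T1) is \cite[Corollary~6.3]{BBbook}. For the Dirichlet problem and the
comparison principle (T2), see Chapter~8 and in particular Lemma~8.32
in~\cite{BBbook}. The weak Harnack inequalities (T3) are
\cite[Theorems~8.4 and~8.10]{BBbook}, see also Kinnunen--Shanmugalingam~\cite{KS}.
Finally, (T4) is Harnack's convergence theorem (Shanmugalingam~\cite{Sh}, or
\cite[Theorem~9.37]{BBbook}) combined with a diagonal argument. The limit is
$p$-harmonic in all of $G$ because it suffices to test \eqref{eq-min} with
compactly supported $\phi$, by \cite[Proposition~7.9]{BBbook}.

Superharmonicity will enter only through its definition.

\begin{deff}\label{def-superh}
A lower semicontinuous $u\colon\Om\to(-\infty,\infty]$, $u\not\equiv\infty$, is
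\emph{superharmonic} if the following holds. Whenever $G\Subset\Om$ is open and
nonempty, $\Cp(X\setm G)>0$, and $f$ is Lipschitz on $\overline G$ with $f\le u$ on
$\bdy G$, we have $H_Gf\le u$ in $G$.
\end{deff}

\section{Superlevel identities for truncations}\label{sect-level}

We work with a class that contains both the singular functions and the capacitary
potentials of small closed balls.

\begin{deff}\label{def-peak}
Let $K\subset\Om$ be compact with $x_0\in K$. Let $u\colon X\to[0,\infty]$ vanish
outside $\Om$, and assume that $L:=\sup u>0$. We say that $u$ \emph{peaks on $K$} if
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(P1)] $u$ is $p$-harmonic in $\Om\setm K$;
\item[(P2)] $u\in\Nploc(X\setm\{x_0\})$;
\item[(P3)] $u=L$ on $K$ and $\lim_{x\to x_0}u(x)=L$.
\end{itemize}
For such $u$ we write $u_b=\min\{u,b\}$.
\end{deff}

\begin{lem}\label{lem-energy}
If $u$ peaks on $K$, then there is a number $\Lambda=\Lambda(u)\ge0$ with the
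following property. Whenever $b\in(0,L]$ is finite and
$K\cup\{u>b\}\subset F\subset\{u\ge b\}$, the function $u_b/b$ is a capacitary
potential for $(F,\Om)$, and
\begin{equation}\label{eq-level}
 \En(u_b)=\Lambda b,\qquad \cp(F,\Om)=\Lambda b^{1-p}.
\end{equation}
In particular, $u_b$ is a superminimizer in $\Om$.
\end{lem}

\begin{proof}
First let $0<b<L$. By (P3), $u_b$ is constant near $x_0$. Since (P2) holds and
$\overline\Om$ is compact, it follows that $u_b\in\Np_0(\Om)$. We claim that
\begin{equation}\label{eq-key}
 \En(u_b)\le\En(f)\quad\text{if } f\in\Np_0(\Om)\text{ and } f=b
 \text{ on } K\cup\{u>b\}.
\end{equation}
Indeed, $\phi=f-u_b$ belongs to $\Np_0(\Om\setm K)$, so \eqref{eq-min} holds by
(P1). On $\{\phi\ne0\}$ we have $u=u_b$ and $u+\phi=f$, while on $\{\phi=0\}$ we
have $u_b=f$. Thus \eqref{eq-key} follows by locality.

For $0<a<b$ and small $|t|$, apply \eqref{eq-key} to
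\[
 f_t=u_b+t\Bigl(\frac{u_a}{a}-\frac{u_b}{b}\Bigr),
\]
which equals $b$ on $\{u\ge b\}$. Integrating separately over $\{u<a\}$ and
$\{u\ge a\}$ gives
\[
 \En(f_t)=\Bigl(1+\frac ta-\frac tb\Bigr)^p\En(u_a)
   +\Bigl(1-\frac tb\Bigr)^p\bigl(\En(u_b)-\En(u_a)\bigr).
\]
This has a minimum at $t=0$, where its derivative is
$p(\En(u_a)/a-\En(u_b)/b)$. Hence $\Lambda:=\En(u_b)/b$ is independent of
$b\in(0,L)$.

If $L<\infty$, then letting $b\to L$ and using (T1) shows that
$u_L=u\in\Np_0(\Om)$. The argument above then applies to $b=L$ as well.

Finally, $u_b/b$ is admissible for $(F,\Om)$. If $h$ is any admissible function,
then \eqref{eq-key} with $f=b\min\{h_+,1\}$ gives $\En(u_b/b)\le\En(h)$. So $u_b/b$
is a capacitary potential, and \eqref{eq-level} follows. Taking $h=(u_b+\phi)/b$
with $0\le\phi\in\Np_0(\Om)$ shows that $u_b$ is a superminimizer.
\end{proof}

\begin{cor}\label{cor-pos}
If $u$ peaks on $K$, then
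\[
 \Lambda(u)>0\quad\Longleftrightarrow\quad\Cp(X\setm\Om)>0
 \quad\Longleftrightarrow\quad\inf_\Om u=0.
\]
\end{cor}

\begin{proof}
If $\Cp(X\setm\Om)=0$, then $\chi_\Om=1$ q.e. If $\inf_\Om u>0$, then
$\chi_\Om=u_b/b$ for small $b$. In both cases $\chi_\Om$ is an admissible function
of zero energy, and so $\Lambda=0$.

Conversely, let $\Lambda=0$ and $0<b<L$. Since $u_b=b$ near $x_0$,
\eqref{eq-const} shows that $u_b=b$ q.e.\ in $X$. Thus $\Cp(X\setm\Om)=0$.
Moreover $u\ge b$ in $\Om$, by (P3) and the continuity of $u$ in $\Om\setm K$.
\end{proof}

We call $u$ \emph{normalized} if $\Lambda(u)=1$. By \eqref{eq-level},
\begin{equation}\label{eq-scale}
 \Lambda(\alpha u)=\alpha^{p-1}\Lambda(u)\quad\text{for }\alpha>0.
\end{equation}
So when $\Cp(X\setm\Om)>0$, exactly one positive multiple of $u$ is normalized.

\section{A Harnack estimate around the singularity}\label{sect-Harnack}

\emph{In this section we also assume that $\Cp(X\setm\Om)>0$.}

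\medskip

Recall that $\ga(r)=\cp(B_r,\Om)^{1/(1-p)}$, and put
\[
 m_u(r)=\inf_{B_r}u\quad\text{and}\quad M_u(r)=\sup_{X\setm B_r}u.
\]

\begin{lem}\label{lem-Harnack}
There is $A\ge1$, depending only on $p$, $C_\mu$, $C_{\rm PI}$ and $\la$, such that
the following holds. Let $u$ be normalized and peak on $K$. If $K\subset B_{r/2}$
and $B_{50\la r}\subset\Om$, then
\begin{equation}\label{eq-osc}
 M_u(r)+(A-1)\,m_u(50\la r)\le A\,m_u(r)
\end{equation}
and
\begin{equation}\label{eq-two}
 0<\ga(r)\le M_u(r)\le A\,m_u(r)\le A\ga(r)<\infty.
\end{equation}
\end{lem}

\begin{proof}
As $X$ is connected and $\Om\ne X$, the compact set $\bdy B_r\subset\Om\setm K$ is
nonempty. Let $x$ be a point where $u|_{\bdy B_r}$ is largest. Comparing $u$ with
the constant $u(x)$ in $\Om\setm\overline{B_r}$, by (T2), we get
$M_u(r)=u(x)<\infty$.

Let $c=m_u(50\la r)$ and $B'=B(x,r/(100\la))$. Then
$50\la B'\subset B_{2r}\setm K$, so $u-c$ is nonnegative and $p$-harmonic in
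$50\la B'$. Fix a finite $k\in(0,L]$ such that $u\le k$ on $2B'$. By
Lemma~\ref{lem-energy}, $u_k-c$ is a nonnegative superminimizer in $B_{50\la r}$.
Hence (T3) and the doubling property give
\begin{align*}
 M_u(r)-c&\lesssim\biggl(\fint_{2B'}(u_k-c)^q\,d\mu\biggr)^{1/q}
  \lesssim\biggl(\fint_{B_{2r}}(u_k-c)^q\,d\mu\biggr)^{1/q}\\
  &\lesssim\essinf_{B_r}u-c=m_u(r)-c.
\end{align*}
The last equality holds because $u$ is continuous in $\Om\setm K$ and maximal
on $K$. This proves \eqref{eq-osc}, and in particular $M_u(r)\le A\,m_u(r)$.

A Lipschitz cutoff function shows that $\cp(B_r,\Om)<\infty$. If $b\in(0,L]$ is
finite and $b\ge M_u(r)$, then $K\cup\{u>b\}\subset B_r$, and \eqref{eq-level}
yields $b^{1-p}\le\cp(B_r,\Om)$. Thus $0<\ga(r)\le M_u(r)$. Now take $b=m_u(r)$,
which is positive by the above and at most $u(x)$ by continuity. Since
$B_r\subset\{u\ge b\}$, we have $\cp(B_r,\Om)\le b^{1-p}$, that is,
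$m_u(r)\le\ga(r)$.
\end{proof}

\section{Singular and Green functions}\label{sect-Green}

\begin{prop}\label{prop-char}
A function $u$ is a singular function if and only if it peaks on $\{x_0\}$ and
$\Cp(X\setm\Om)>0$. It is then a Green function if and only if it is normalized.
\end{prop}

\begin{proof}
Let $u$ be a singular function. Lower semicontinuity and (S3) give (P3), so $u$
peaks on $\{x_0\}$. By (S4) and Corollary~\ref{cor-pos}, $\Cp(X\setm\Om)>0$.
The statement about Green functions follows from \eqref{eq-level}.

Conversely, let $u$ peak on $\{x_0\}$ and let $\Cp(X\setm\Om)>0$. Then (S2), (S3)
and (S5) hold by definition, and (S4) by Corollary~\ref{cor-pos}. The function
$u\colon\Om\to[0,\infty]$ is continuous, and its zero set is open by (T3). As $\Om$
is connected, $u>0$ in $\Om$.

To check (S1), let $G$ and $f$ be as in Definition~\ref{def-superh}, and put
$h=H_Gf$. By (T2), $h\le\max_{\bdy G}f\le L$, and this maximum is finite. Given
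$\eps>0$, (P3) therefore provides $r>0$ such that $h\le u+\eps$ on
$\overline G\cap\overline{B_r}$. The same inequality holds on $\bdy G$, and hence
in $G\setm\overline{B_r}$ by (T2). Letting $\eps\to0$ gives $h\le u$ in $G$.
\end{proof}

\begin{prop}\label{prop-exist}
If $\Cp(X\setm\Om)>0$, then there is a function that peaks on $\{x_0\}$.
\end{prop}

\begin{proof}
Let $K_j=\overline{B_{1/j}}$, for $j$ so large that $K_j\subset\Om$. Choose a
Lipschitz function $\eta_j$ which is $1$ on $K_j$ and $0$ outside $\Om$. By (T2),
$H_{\Om\setm K_j}\eta_j$ belongs to $\Np_0(\Om)$ and takes values in $[0,1]$, so it
peaks on $K_j$. Let $v_j$ be its normalized multiple.

Call $r>0$ \emph{small} if $B_{50\la r}\subset\Om$. For each small $r$,
Lemma~\ref{lem-Harnack} applies to $v_j$ when $j$ is large. In particular,
$v_j\le A\ga(r)$ outside $B_r$. By (T4), after passing to a subsequence, $v_j$
converges in $X\setm\{x_0\}$ to a function $u\ge0$ which is $p$-harmonic in
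$\Om\setm\{x_0\}$ and zero outside $\Om$. We may also assume that $v_j(x_0)$
converges in $[0,\infty]$. It remains to verify (P2), and to define $u(x_0)$ so
that (P3) holds.

For (P2), let $r$ be small and $b=A\ga(r)$. The functions $\min\{v_j,b\}$ are
bounded by $b\chi_\Om$, have energy at most $b$ by \eqref{eq-level}, and converge
pointwise. By (T1), their limit belongs to $\Np(X)$. It equals $u$ outside $B_r$,
and (P2) follows since $r$ can be taken arbitrarily small.

For (P3), set
\[
 \ell(r)=\liminf_{j\to\infty}m_{v_j}(r)
 \quad\text{and}\quad L=\lim_{r\to0}\ell(r).
\]
The function $\ell$ is nonincreasing, and it is positive and finite for small $r$
by \eqref{eq-two}. So $L$ exists and $0<L\le\infty$. As $u\ge\ell(r)$ in
$B_r\setm\{x_0\}$, we have $\liminf_{x\to x_0}u(x)\ge L$. On the other hand, taking
lower limits in \eqref{eq-osc} gives
\[
 u(x)+(A-1)\,\ell(50\la r)\le A\,\ell(r)
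 \quad\text{for small $r$ and } x\notin B_r.
\]
Letting $r\to0$ shows that $u(x)\le L$ for all $x\ne x_0$ (there is nothing to
prove if $L=\infty$). Thus (P3) holds with $u(x_0):=L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-est}]
By Proposition~\ref{prop-char}, Lemma~\ref{lem-Harnack} applies to $u$ with
$K=\{x_0\}$. Since $m_u(r)\le u\le M_u(r)$ on $\bdy B_r$, the estimate follows from
\eqref{eq-two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
(b) By Proposition~\ref{prop-char}, Corollary~\ref{cor-pos} and \eqref{eq-scale},
the one and only choice is $\alpha=\Lambda(u)^{1/(1-p)}$.

(a) The equivalences follow from (b) and Propositions~\ref{prop-char}
and~\ref{prop-exist}. If $X$ is unbounded, then $X\setm\Om$ contains a ball and so
has positive capacity.

(c) For every small $r$, Theorem~\ref{thm-est} gives $u\le A^2v$ on $\bdy B_r$,
while $u=v=0$ on $\bdy\Om$. By (S5) and (T2), $u\le A^2v$ in
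$\Om\setm\overline{B_r}$. Letting $r\to0$, and using (P3) at $x_0$, we obtain
$u\le A^2v$ in $\Om$. The other inequality follows by symmetry.

Now assume that $\Cp(\{x_0\})>0$, and let $L=u(x_0)$. If $L$ were infinite, then
as $b\to\infty$ we would have $u_b/b\to\chi_{\{x_0\}}$ pointwise and
$\En(u_b/b)=b^{1-p}\to0$. By (T1) and \eqref{eq-const}, $\chi_{\{x_0\}}$ would be
constant q.e., which is impossible since both $\{x_0\}$ and its complement have
positive capacity. So $L<\infty$. Lemma~\ref{lem-energy}, with $b=L$ and
$F=\{x_0\}$, now shows that $u/L$ is a capacitary potential for $(\{x_0\},\Om)$
and that
\[
 u(x_0)=L=\cp(\{x_0\},\Om)^{1/(1-p)}.
\]
The same is true of $v$. Hence $u$ and $v$ belong to $\Np_0(\Om)$ and agree at
$x_0$, and (T2) in $\Om\setm\{x_0\}$ gives $u=v$.
\end{proof}

\end{document}
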